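\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,palatino}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathbb C}
\newcommand{\Hi}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Fredholm Modules and Dirac Spectra\\ for Quantum Euclidean Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
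The $K$-homology of the quantum Euclidean sphere $S^m_q$ is generated by the $1$-summable Fredholm modules of Hawkins and Landi. For each class which does not come from a point, we find the smallest operator ideal that can contain the commutators of a representing Fredholm module with the polynomial algebra. The known modules attain it, except on even spheres with $q<0$, where we construct new modules which do. We then give a necessary and sufficient condition on the eigenvalues of an operator $D$ for it to be the Dirac operator of a spectral triple of prescribed nonzero degree. When the condition holds, the triple can be chosen to be regular and to make the sphere a compact quantum metric space. Finally, we bound every eigenvalue of $\abs D$ in terms of the degree and of the commutators of $D$ with the coordinates. This bound is optimal up to an additive constant. No equivariance is assumed.
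\end{abstract}

\section{Introduction}
Quantum spheres are among the few noncommutative spaces whose $K$-homology can be written down completely. For the Euclidean spheres $S^m_q$ this was done by Hawkins and Landi \cite{HL}. Besides the class of a point, there is one generator $\mu$, of the parity of $m$. They represented it by a Fredholm module whose commutators with the polynomial algebra are trace class. On odd spheres they also gave an unbounded operator for $\mu$, which does not have compact resolvent. We shall call the coefficient of $\mu$ in a class its \emph{degree}.

Many genuine spectral triples have been found since. There are triples with quantum group symmetry on the spheres of dimension two, three and four \cite{DDLW,DLSSV,DDL}, and on all odd spheres \cite{CP3}. The closest results to ours are those of Chakraborty and Pal \cite{CP1,CP2}. On the Hilbert space used in \cite{HL} they found a torus equivariant triple of dimension $n+1$ for $S^{2n+1}_q$. They proved that no torus equivariant Dirac operator on that space grows faster, up to a constant factor, and they left open what happens without equivariance. Regularity was proved by Pal and Sundar \cite{PS}. For the general problem of finding summable representatives of a $K$-homology class, see \cite{Con89,DGL}.

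In this paper we consider all representatives of a class of nonzero degree at once. Put $n=\lfloor m/2\rfloor$ and $d=\lceil m/2\rceil$.

We begin with Fredholm modules. Let $\J_r$ be the ideal of compact operators having $O(\abs{\log\delta}^r)$ singular values greater than $\delta$, as $\delta\to0$. We show that the commutators with the polynomial algebra can be placed in an ideal $\I$ exactly when $\I\supseteq\J_n$, with one exception: for even $m$ and negative $q$ the condition is $\I\supseteq\J_{n-1}$ (Theorem~\ref{th:ideal}). In particular, $S^2_q$ has a generator with finite rank commutators if and only if $q<0$.

We then turn to spectral triples. Write $N_D[a,b]$ for the number of eigenvalues of $D$ in $[a,b]$, counted with multiplicity. We prove that $D$ is the Dirac operator of a triple of given nonzero degree if and only if
\begin{equation}\label{density}
\liminf_{\abs\lambda\to\infty}\frac{N_D[\lambda,\lambda+C]}{\abs\lambda^{d-1}}>0\qquad\text{for some }C>0
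\end{equation}
(Theorem~\ref{th:spectra}). This is a condition on every window of fixed length, and no rate of growth of the total number of eigenvalues implies it. It is necessary whatever the representation and the dense subalgebra. When it holds, the triple can be made regular on the polynomial algebra, with a Connes distance inducing the weak-$*$ topology.

Lastly, we determine the constants. For a triple of degree $g$ on the polynomial algebra, we compare the eigenvalues of $\abs D$ one by one with those of an explicit operator, and the comparison is sharp up to an additive constant (Theorem~\ref{th:sharp}). Its leading term says that, in terms of the complex coordinates $x_1,\dots,x_d$,
\begin{equation}\label{weyl}
\liminf_{\lambda\to\infty}\frac{N_D[-\lambda,\lambda]}{\lambda^d}\ \geq\ \frac{2\abs g}{d!\,\prod_{i=1}^d\norm{[D,x_i]}} ,
\end{equation}
and equality occurs in every nonzero degree.

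\section{Quantum Euclidean Spheres}
Throughout, $m\geq2$ and $q$ is real with $\abs q>1$. This covers $0<\abs q<1$ as well, since $q$ and $q^{-1}$ give isomorphic algebras \cite{HL}. We put $t=q^{-1}$.

The $*$-algebra $A=A(S^m_q)$ has generators $x_0=x_0^*,x_1,\dots,x_d$, with $x_0=0$ for odd $m$. Writing $s_i=x_0^2+x_1^*x_1+\dots+x_i^*x_i$, the relations are
\begin{equation}\label{relations}
\begin{gathered}
x_ix_j=qx_jx_i\quad(i<j),\qquad x_i^*x_j=qx_jx_i^*\quad(i\neq j),\\
[x_i,x_i^*]=(1-t^2)s_{i-1},\qquad s_d=1 .
\end{gathered}
\end{equation}
Let $B=\mathcal C(S^m_q)$ be the enveloping C$^*$-algebra. To treat both parities together we rename the generators. For $1\leq j\leq n$,
\[
z=x_0,\quad y_j=x_j^*\quad(m\text{ even}),\qquad\qquad z=x_1,\quad y_j=x_{j+1}^*\quad(m\text{ odd}).
\]

\subsection{Representations}
Let $\Gamma$ be the set of $k=(k_0,k_1,\dots,k_n)$ with $k_1,\dots,k_n\in\N=\{0,1,\dots\}$, where $k_0=\pm1$ for even $m$ and $k_0\in\Z$ for odd $m$. The $d$ unbounded coordinates are indexed by $I=\{1,\dots,n\}$ and $I=\{0,\dots,n\}$ respectively. Put
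\[
\sigma_j=\sigma_j(k)=k_j+\dots+k_n\quad(1\leq j\leq n),\qquad \sigma_{n+1}=0 .
\]
The representation $\psi$ of \cite{HL} acts on $\ell^2(\Gamma)$ by
\begin{equation}\label{psi}
\begin{split}
\psi(y_j)\ket k&=(1-t^{2k_j+2})^{1/2}\,t^{\sigma_{j+1}}\ket{k+e_j},\\
\psi(z)\ket k&=\begin{cases}k_0\,t^{\sigma_1}\ket k& m\text{ even},\\ t^{\sigma_1}\ket{k+e_0}& m\text{ odd}.\end{cases}
\end{split}
\end{equation}
For even $m$ it splits as $\psi_+\oplus\psi_-$ according to $k_0$.

For $1\leq j\leq n$, let $\Gamma^j\supset\Gamma$ be obtained by allowing $k_j\in\Z$. Translating \eqref{psi} by $k_j\to\infty$ and taking $*$-strong limits gives a representation $\psi^j$ on $\ell^2(\Gamma^j)$, with $\norm{\psi^j(a)}\leq\norm{\psi(a)}$. It kills $z,y_1,\dots,y_{j-1}$, it is given by \eqref{psi} on $y_{j+1},\dots,y_n$, and
\[
\psi^j(y_j)\ket k=t^{\sigma_{j+1}}\ket{k+e_j}.
\]
Thus $\psi^j$ is equivalent to a multiple of the representation \eqref{psi} of the subsphere $S_q^{2(n-j)+1}$. By \cite[\S3]{HL}, every irreducible representation of $B$ is a summand or a Fourier fibre of \eqref{psi}, taken for $S^m_q$ or for one of these subspheres. Hence $\psi$ is faithful on $B$, and identities in $B$ can be checked with \eqref{psi}.

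\subsection{$K$-homology}
All Fredholm modules and spectral triples below have the parity of $m$. A Fredholm module $(\Hi,\pi,F)$ has $F=F^*=F^{-1}$, and its representation need not be unital.

For even $m$, grade $\ell^2(\Gamma)$ by $k_0$ and let $F_0$ change the sign of $k_0$. For odd $m$, let $F_0$ be $1$ where $k_0>0$ and $-1$ elsewhere. Let $\mu$ be the class of $(\ell^2(\Gamma),\psi,F_0)$. Let $\varepsilon$ denote the character which sends $y_n$ to $1$ and $z,y_1,\dots,y_{n-1}$ to $0$, and also its class in $K^0(B)$. We shall use the following results of \cite[\S4]{HL}:
\[
K^0(B)=\Z\mu\oplus\Z\varepsilon\quad(m\text{ even}),\qquad K^1(B)=\Z\mu\quad(m\text{ odd}).
\]
In the even case a class is determined by its pairings with $1$ and with a projection $e$ over $A$ whose matrix trace is
\begin{equation}\label{tre}
\tr e=2^{n-1}+\tfrac12(t-1)^nz .
\end{equation}
The pairing with $1$ is the coefficient of $\varepsilon$. The degree will always be denoted by $g$.

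\subsection{Towers of Isometries}
The element $b_j=z^*z+y_1y_1^*+\dots+y_jy_j^*$ acts as $t^{2\sigma_{j+1}}$. Its spectral projection $P_j$ at the isolated point $1$ therefore projects onto $k_{j+1}=\dots=k_n=0$. Put
\begin{equation}\label{standard}
S_0=zP_0,\qquad S_j=y_j(1-t^2b_{j-1})^{-1/2}P_j\quad(1\leq j\leq n).
\end{equation}
These are essentially the generators of Hong and Szyma\'nski \cite{HS}. For $j\geq1$, $S_j$ is the unweighted shift of $k_j$ on the range of $P_j$. So $P_n=1$ and
\begin{equation}\label{tower}
S_j^*S_j=P_j,\quad S_jS_j^*=P_j-P_{j-1}\quad(j\geq1),\qquad S_0^*S_0=S_0S_0^*=P_0 .
\end{equation}
Moreover, \eqref{psi} and $\varepsilon(P_0)=0$ give the following property.
\begin{itemize}
\item[(K)] For even $m$, $S_0=S_0^*$ and a class of degree $g$ pairs to $\pm g$ with $Q_\pm=\frac12(P_0\pm S_0)$. For odd $m$, its pairing with the unitary $S_0+1-P_0$ has modulus $\abs g$.
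\end{itemize}
We call any family of elements $S_j$ and projections $P_j$ in $B$ with $P_n=1$, \eqref{tower} and (K) a \emph{tower}.

\begin{lemma}\label{le:tower}
Every dense unital $*$-subalgebra of $B$ which is stable under holomorphic functional calculus contains a tower. If it contains $A$, it contains the tower \eqref{standard}.
\end{lemma}
\begin{proof}
The second statement is clear. For the first, we build a family $S_j',P_j'$ as close as we like to \eqref{standard}, starting from $P_n'=1$. Given $P'_j$ close to $P_j$, take $a$ in the subalgebra close to $S_j$, self-adjoint if $S_j$ is, and put
\[
b=P_j'aP_j',\qquad S_j'=b\,(b^*b+1-P_j')^{-1/2}.
\]
This is an isometry of $P_j'BP_j'$, close to $S_j$, and self-adjoint if $a$ is. For $j\geq1$ put $P'_{j-1}=P_j'-S_j'S_j'^*$. For $j=0$, the projection $S_0'S_0'^*\leq P_0'$ is close to $P_0'$, and so equal to it. Close projections and close unitaries have the same $K$-theory classes, which gives (K).
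\end{proof}

\section{Fredholm Modules}
For a compact operator $T$, let $\nu_T(\delta)$ be the number of singular values greater than $\delta$. Thus $T\in\J_r$ means $\nu_T(\delta)=O(\abs{\log\delta}^r)$. Since $\nu_{T+T'}(2\delta)\leq\nu_T(\delta)+\nu_{T'}(\delta)$, this is a two-sided ideal. It lies in every Schatten class, and $\J_0$ is the ideal of finite rank operators.

\begin{theorem}\label{th:ideal}
Let $r=n-1$ if $m$ is even and $q<0$, and $r=n$ otherwise. Let $\I$ be a proper two-sided ideal of bounded operators. A class of nonzero degree contains a Fredholm module with $[F,\pi(a)]\in\I$ for all $a\in A$ if and only if $\I\supseteq\J_r$.
\end{theorem}

For $R\geq1$, the spectrum of the normal element $z$ has no point with modulus strictly between $\abs t^{R+1}$ and $\abs t^R$. Let $\zeta_R$ be the midpoint of this gap and $\delta_R=\frac12(1-\abs t)\abs t^R$ its half-length. We shall prove that every Fredholm module of degree $g\neq0$ satisfies
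\begin{equation}\label{nu}
\nu_{[F,\pi(z)]}(\delta_R)\geq c\,R^r
\end{equation}
for some $c>0$. This gives the necessity in Theorem~\ref{th:ideal}. Indeed, for $T\in\J_r$ it implies $\nu_T\leq K\nu_{[F,\pi(z)]}$ near $0$, for some integer $K$. Then all but finitely many singular values of $T$ are dominated by those of the direct sum of $K$ copies of $[F,\pi(z)]\neq0$, and so $T\in\I$.

We shall use the fact that a subspace on which $\norm{T\xi}\geq2\delta\norm\xi$ has dimension at most $\nu_T(\delta)$.

\subsection{Lower Bounds for Even Spheres}
Identify the two halves of $\Hi$ by $F$, so that $\pi=\pi_+\oplus\pi_-$. The off-diagonal entries of $[F,\pi(z)]$ are $\pm Z$, where $Z=\pi_+(z)-\pi_-(z)$. Let $p\in B$ be the spectral projection of $z$ for $(\zeta_R,\infty)$. We have $\varepsilon(p)=0$, and by \eqref{psi},
\[
\ip\mu p=\Tr\psi_+(p)-\Tr\psi_-(p)=\sum_{i=0}^R(\sgn q)^i\binom{i+n-1}{n-1}=:a_R .
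\]
So $\pi_-(p)\pi_+(p)$, from the range of $\pi_+(p)$ to that of $\pi_-(p)$, has index $g\,a_R$. A unit vector $\xi$ in its kernel satisfies
\[
\ip{\pi_+(z)\xi}\xi\geq\zeta_R+\delta_R,\qquad\ip{\pi_-(z)\xi}\xi\leq\zeta_R-\delta_R,
\]
whence $\norm{Z\xi}\geq2\delta_R$. The same bound holds on the kernel of the adjoint. Therefore $\nu_Z(\delta_R)\geq\abs{g\,a_R}$.

For $q>0$ we have $a_R=\binom{R+n}{n}$. For $q<0$, monotonicity of $\nu_Z$ gives
\[
2\nu_Z(\delta_R)\geq\abs{a_R}+\abs{a_{R-1}}\geq\binom{R+n-1}{n-1}.
\]
This proves \eqref{nu} in both cases.

\subsection{Lower Bounds for Odd Spheres}
Now $z-\zeta_R$ is invertible, with inverse of norm at most $1/\delta_R$. For fixed $k_1,\dots,k_n$, the operator $\psi(z)$ is $t^{\sigma_1}$ times the bilateral shift. So $\psi(z)-\zeta_R$ has winding number $1$ if $\sigma_1\leq R$, and $0$ otherwise. Hence, with $\Pi=\frac12(1+F)$, the index of $\Pi(\pi(z)-\zeta_R)\Pi$ on $\Pi\Hi$ has modulus $\abs g\binom{R+n}n$.

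A vector $\xi$ in its kernel satisfies $(\pi(z)-\zeta_R)\xi=[\pi(z),\Pi]\xi$, so that $\norm{[F,\pi(z)]\xi}\geq2\delta_R\norm\xi$. The cokernel is treated in the same way with $z^*$. Thus
\[
\nu_{[F,\pi(z)]}(\delta_R)\geq\abs g\binom{R+n}n ,
\]
and the proof of \eqref{nu} is complete.

\subsection{Optimal Generators}
The class $\varepsilon$ has a finite dimensional representative, and we may take sums and opposites of modules. So it remains to represent $\mu$ with commutators in $\J_r$. By the Leibniz rule, this can be checked on generators.

The operator $F_0$ commutes with each $\psi(y_j)$. The nonzero singular values of $[F_0,\psi(z)]$ are the numbers $2\abs t^{\sigma_1}$, occurring once or twice for each $(k_1,\dots,k_n)$. So the modules of \cite{HL} have commutators in $\J_n$. Only even spheres with $q<0$ need something new.

Consider first $S^2_q$, with $-1<t<0$. A representation is a pair of operators $X=X^*$ and $Y$, the images of $z$ and $y_1$, such that
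\begin{equation}\label{S2}
XY=tYX,\qquad YY^*+X^2=1,\qquad Y^*Y+t^2X^2=1 .
\end{equation}
Take $X=\psi_+(z)$ and $Y=\psi_+(y_1)$ on $\ell^2(\N)$. The eigenvalues $t^k$ of $X$ interlace with the eigenvalues $-t^k$ of $\psi_-(z)$. Classically, interlacing is the signature of a rank one perturbation, and we look for one which preserves all of \eqref{S2}.

Put $\omega=\sqrt{-t}$ and define $v$ by
\[
v_{k+1}=\omega\Bigl(\frac{1+t^{k+1}}{1-t^{k+1}}\Bigr)^{1/2}v_k,\qquad v_0>0,\qquad\norm v^2=\frac2{1-t}.
\]
The normalization is possible because $\omega<1$. The recursion gives
\[
\omega Yv=(1-X)v,\qquad Y^*v=\omega(1+tX)v .
\]
Let $E=\ket v\bra v$, $X'=X-E$ and $Y'=Y-\omega E$. Expanding with these two identities, and writing $\eta=(1-t)\norm v^2-2$, we find
\begin{align*}
X'Y'-tY'X'&=\omega\eta E,\\
Y'Y'^*+X'^2&=1+\eta E,\\
Y'^*Y'+t^2X'^2&=1-t\eta E .
\end{align*}
Since $\eta=0$, the pair $(X',Y')$ satisfies \eqref{S2}.

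Now consider $S^{2n}_q$. On $\ell^2(\N)\otimes\ell^2(\N^{n-1})$ we have $\psi_+(z)=X\otimes t^{\sigma_2}$ and $\psi_+(y_1)=Y\otimes t^{\sigma_2}$, while the other $y_j$ act on the second factor only. Replace $X,Y$ by $X',Y'$. By \eqref{S2}, the relations between $z$ and $y_1$ still hold and the image of $s_1$ is unchanged. The commutation relations with the other generators depend only on the factor $t^{\sigma_2}$. So we obtain a representation $\psi'$ of $A$.

On each generator, $\psi_+-\psi'$ is a multiple of $E\otimes t^{\sigma_2}\in\J_{n-1}$. Thus $\psi_+\oplus\psi'$, with $F$ exchanging the summands, is a Fredholm module with commutators in $\J_{n-1}$. Its pairing with a projection over $A$ is computed by the trace $\Tr\circ(\psi_+-\psi')$. This trace vanishes on $1$, and
\[
\Tr\bigl(\psi_+(z)-\psi'(z)\bigr)=\frac{2}{(1-t)^n}=\Tr\bigl(\psi_+(z)-\psi_-(z)\bigr).
\]
By \eqref{tre}, the module has the same pairings with $1$ and $e$ as $\mu$. Its class is therefore $\mu$, and Theorem~\ref{th:ideal} is proved.

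\section{Spectra of Dirac Operators}
Let $\pi$ be a unital representation of $B$ on $\Hi$ and $D$ a self-adjoint operator with compact resolvent. For even $m$, $\Hi$ is graded, $\pi$ is even and $D$ is odd. We usually omit $\pi$ from formulas. Let $\Lip(D)$ be the set of $a\in B$ which preserve the domain of $D$ and have bounded commutator with it. This is a $*$-algebra, stable under holomorphic functional calculus \cite{BC}.

We call $(\Hi,\pi,D)$ a \emph{spectral triple} if $\Lip(D)$ is dense in $B$, and \emph{polynomial} if $A\subseteq\Lip(D)$. A polynomial triple is \emph{regular} if $A$ and $[D,A]$ lie in the domain of every power of $[\abs D,\cdot\,]$. A triple is \emph{metric} if the Connes distance
\[
\sup\{\abs{\phi(a)-\phi'(a)} : a\in\Lip(D),\ \norm{[D,a]}\leq1\}
\]
between states $\phi,\phi'$ is bounded and induces the weak-$*$ topology. By Rieffel's criterion \cite{Rie}, this holds when $\{a:\norm{[D,a]}\leq1\}$ has totally bounded image in $B/\co1$.

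\begin{theorem}\label{th:spectra}
Let $D$ be a self-adjoint operator with compact resolvent on $\Hi$, odd for a given grading if $m$ is even. For each integer $g\neq0$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some representation $\pi$ makes $(\Hi,\pi,D)$ a spectral triple of degree $g$.
\item[(b)] The eigenvalues of $D$ satisfy \eqref{density}.
\item[(c)] Some faithful representation $\pi$ makes $(\Hi,\pi,D)$ a polynomial, regular and metric spectral triple of degree $g$.
\end{enumerate}
\end{theorem}

For even $m$ the coefficient of $\varepsilon$ is the index of $D$. So the theorem describes the Dirac operators in each individual class of nonzero degree. Clearly (c) implies (a). We prove that (a) implies (b) in the next three subsections, and then that (b) implies (c).

\subsection{Counting Eigenvalues}
We need a weighted form of Weyl's inequalities. We use the notation $N_T$ for intervals of any kind, with $N_T[a,b]=0$ if $a>b$.

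\begin{lemma}\label{le:count}
Let $T_1,\dots,T_p$ be self-adjoint with compact resolvent and let $M_1,\dots,M_p\geq0$. Let $T=\bigoplus T_i+E$, where $E=E^*$ and $\pm E\leq\bigoplus M_i1$. If $b-a\geq2\max M_i$, then
\[
N_T[a,b]\geq\sum_iN_{T_i}[a+M_i,b-M_i].
\]
\end{lemma}
\begin{proof}
In finite dimension, the min-max principle gives
\[
N_T(-\infty,a)\leq\sum_iN_{T_i}(-\infty,a+M_i),\qquad N_T(b,\infty)\leq\sum_iN_{T_i}(b-M_i,\infty).
\]
For each $i$ the two half-lines are disjoint. Subtracting from the dimension gives the claim.

In general, let $\Pi_R$ be the spectral projection of $\bigoplus T_i$ for $[-R,R]$. For large $R$ the claim holds with $\Pi_RE\Pi_R$ in place of $E$, by the finite dimensional case. As $R\to\infty$, $\Pi_RE\Pi_R\to E$ strongly. Since $T$ has compact resolvent, the resolvents converge in norm. The number of eigenvalues in a compact interval is upper semicontinuous for this convergence.
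\end{proof}

\subsection{The Bottom of the Tower}
Fix a spectral triple of degree $g\neq0$. By Lemma~\ref{le:tower}, $\Lip(D)$ contains a tower. Put
\[
T_j=P_jDP_j\quad\text{on }P_j\Hi,\qquad\text{so that }T_n=D .
\]
The operator $D$ is a bounded perturbation of $T_j\oplus(1-P_j)D(1-P_j)$, so $T_j$ is self-adjoint with compact resolvent. The index forces eigenvalues of $T_0$ to exist, as in the argument of Vafa and Witten \cite{VW}.

\begin{lemma}\label{le:bottom}
Let $L>0$ and $\norm{[T_0,S_0]}\leq L$. For even $m$, $N_{T_0}[-\frac L2,\frac L2]\geq2\abs g$. For odd $m$, $N_{T_0}(a,a+L]\geq\abs g$ for every real $a$.
\end{lemma}
\begin{proof}
Let $m$ be even. By (K), $Q_\pm DQ_\pm$ has index $\pm g$. So the kernel of
\[
Q_+DQ_+\oplus Q_-DQ_-=\tfrac12(T_0+S_0T_0S_0)
\]
has dimension at least $2\abs g$. This operator differs from $T_0$ by at most $L/2$, and Lemma~\ref{le:count} applies.

Let $m$ be odd. Let $\Pi$ and $\Pi'$ be the spectral projections of $T_0$ for $(a,\infty)$ and $(a+L,\infty)$. By (K), $\Pi U\Pi$ has index $\abs g$ for $U=S_0$ or for $U=S_0^*$. The spectrum is discrete, so $T_0\geq a+L+\delta$ on the range of $\Pi'$, for some $\delta>0$. The function
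\[
\theta\mapsto e^{\theta T_0}(1-\Pi)U\Pi'e^{-\theta T_0},\qquad\theta\geq0,
\]
tends to $0$ at infinity, and its derivative has norm at most $Le^{-\theta(L+\delta)}$. Hence $\norm{(1-\Pi)U\Pi'}<1$. So $\Pi U$ is injective from the range of $\Pi'$ to that of $\Pi$. Its index is $\abs g-N_{T_0}(a,a+L]$, which is therefore at most $0$.
\end{proof}

\subsection{Climbing the Tower}
For $j\geq1$, the map $(\xi,\eta)\mapsto S_j\xi+\eta$ is a unitary from $P_j\Hi\oplus P_{j-1}\Hi$ onto $P_j\Hi$ which respects the domains. The operators
\[
S_j^*T_jS_j-T_j=S_j^*[T_j,S_j],\qquad P_{j-1}T_jS_j=P_{j-1}[T_j,S_j]
\]
are bounded. So $T_j$ is unitarily equivalent to a bounded perturbation of $T_j\oplus T_{j-1}$. Let $M>0$ bound all these perturbations. By Lemma~\ref{le:count},
\begin{equation}\label{step}
N_{T_j}[a-M,b+M]\geq N_{T_j}[a,b]+N_{T_{j-1}}[a,b]\qquad(a\leq b).
\end{equation}
Iteration gives $N_{T_j}[a,b]\geq\sum_{i\geq1}N_{T_{j-1}}[a+iM,b-iM]$. Starting from Lemma~\ref{le:bottom}, induction on $j$ now yields a $c>0$ such that, for large $\lambda$ and all $a$,
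\[
N_{T_j}[-\lambda,\lambda]\geq c\lambda^j\quad(m\text{ even}),\qquad
N_{T_j}[a,a+\lambda]\geq c\lambda^{j+1}\quad(m\text{ odd}).
\]
For $j=n-1$ the exponent is $d-1$ in both cases.

Now use \eqref{step} once more, with $j=n$. For even $m$ take $[a,b]=[-\lambda,\lambda]$. The spectrum of $D$ is symmetric, so
\[
N_D(\lambda,\lambda+M]=N_D[-\lambda-M,-\lambda)\geq\tfrac12c\lambda^{d-1}.
\]
For odd $m$ take $[a,b]=[0,\lambda]$. This gives
\[
N_D(\lambda,\lambda+M]\geq c\lambda^{d-1}-N_D[-M,0),
\]
where $d-1\geq1$. The interval $[-\lambda,0]$ gives the corresponding bound on the negative side. Thus (a) implies (b).

\subsection{A Metric Model}
For the converse we first construct one triple with few eigenvalues. Let $D^\circ$ be a self-adjoint operator with integer spectrum. A bounded operator $T$ then has components $T^{(p)}$, $p\in\Z$, which map $\ker(D^\circ-r)$ into $\ker(D^\circ-r-p)$ for every $r$. We call $T$ \emph{smooth} if $\norm{T^{(p)}}$ decreases rapidly in $\abs p$. Smooth operators form a $*$-algebra and have bounded commutators with $D^\circ$.

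\begin{proposition}\label{pr:model}
The class $g\mu$ contains a polynomial triple $(\Hi^\circ,\pi^\circ,D^\circ)$, with $\pi^\circ$ faithful, such that:
\begin{enumerate}
\item[(i)] each eigenvalue $r$ is a nonzero integer, of multiplicity at most $K\abs r^{d-1}$ for a constant $K$;
\item[(ii)] $\pi^\circ(A)$ consists of smooth operators;
\item[(iii)] $\{a:\norm{[D^\circ,a]}\leq1\}$ has totally bounded image in $B/\co1$.
\end{enumerate}
\end{proposition}

The first summand below is, up to a bounded term, the operator of \cite{CP1,CP2}; see also \cite{CS}. To control the metric we couple two representations by an unbounded weight. This device is due to Christensen and Ivan \cite{CI}, and was developed for more general extensions, including quantum spheres, by A.~Hawkins and Zacharias \cite{HZ}.

\begin{proof}
Let $\Lambda=1+\sum_{i\in I}\abs{k_i}$, on $\ell^2(\Gamma)$ and on each $\ell^2(\Gamma^j)$. Take $\abs g$ copies of $(\ell^2(\Gamma),\psi,F_0\Lambda)$, or of its opposite if $g<0$. We add summands built from the following finitely many operators $\Theta$.
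\begin{itemize}
\item For $i\in I$: $\Theta=k_i$ on $\ell^2(\Gamma)$, with the representation $\psi$.
\item For $1\leq j\leq n$: $\Theta=\Theta_j$ on $\ell^2(\Gamma)\oplus\ell^2(\Gamma^j)$, with the representation $\psi\oplus\psi^j$. For $k\in\Gamma$, $\Theta_j$ exchanges the two copies of $\ket k$ and multiplies by $1+\sigma_j$. It kills $\ket k$ when $k_j<0$.
\end{itemize}
Each $\Theta$ commutes with $\Lambda$, and $\abs\Theta\leq\Lambda$. For each $\Theta$ and each sign, add the summand
\[
(2\Lambda\pm\Theta)\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
with $B$ acting on the first factor, and graded by the second if $m$ is even. The sign of this operator commutes with $B$, so it does not change the class. This defines $D^\circ$.

(i) The eigenvectors of $2\Lambda\pm\Theta_j$ are of three types: the sum and the difference of the two copies of $\ket k$ for $k\in\Gamma$, and the vectors $\ket k$ with $k_j<0$. The other summands have evident eigenbases. All eigenvalues are integers of modulus at least $\Lambda$. Once we fix the summand, the type of eigenvector and all coordinates other than $k_n$, at most two values of $k_n$ give a prescribed eigenvalue $r$. The other $d-1$ unbounded coordinates have modulus at most $\abs r$, and (i) follows.

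(ii) In these eigenbases each generator has a bounded number of nonzero entries in every row and column. So it suffices to show that the entries decay exponentially in the difference of the two eigenvalues which they join. For $2\Lambda\pm k_i$ that difference is at most $3$. For $F_0\Lambda$ it is at most $1$, except for the entries of $z$ which change the sign of $F_0$. These have modulus $\abs t^{\sigma_1}$, and the difference is $O(1+\sigma_1)$.

For $2\Lambda\pm\Theta_j$, the difference is at most $3$ between eigenvectors of the same type. Between different types it is $O(1+\sigma_j)$, where $\sigma_j$ is evaluated at an index in $\Gamma$ of the entry. Such entries are $O(\abs t^{\sigma_j})$. Indeed, all entries of $z,y_1,\dots,y_{j-1}$ are of this size, while $y_{j+1},\dots,y_n$ preserve the types. The entries of $y_j$ between sums and differences are proportional to
\[
t^{\sigma_{j+1}}\bigl(1-(1-t^{2k_j+2})^{1/2}\bigr)=O(\abs t^{\sigma_j}).
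\]
Its entries from $k_j=-1$ to $k_j=0$ are $O(\abs t^{\sigma_{j+1}})$, and $\sigma_{j+1}=\sigma_j$ when $k_j=0$. This proves (ii), and also that we have a polynomial triple.

(iii) Let $\norm{[D^\circ,a]}\leq1$. Subtracting the commutators with $2\Lambda\pm\Theta$, we get $\norm{[\Theta,a]}\leq1$ for every $\Theta$, as a form on finitely supported vectors.

The $d$-torus acts on $B$ by automorphisms $\rho_\theta$, which multiply $y_j$ by $e^{i\theta_j}$ and, for odd $m$, $z$ by $e^{i\theta_0}$. In the faithful representation $\psi$ the action is generated by the $k_i$. So $\norm{\rho_\theta(a)-a}\leq\sum_i\abs{\theta_i}$, and the Fej\'er means of $a$ converge to $a$ uniformly over our set. It therefore suffices to fix $\beta\in\Z^I$ and to show that the Fourier components $a_\beta$ form a totally bounded set modulo scalars.

The operator $\psi(a_\beta)$ is a weighted shift, with weights $f$, where
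\[
f(k)=\bra{k+\beta}\psi(a)\ket k,\qquad f^j(k)=\bra{k+\beta}\psi^j(a)\ket k\qquad(k,\,k+\beta\in\Gamma).
\]
Its norm is $\sup\abs f$. The function $f^j$ depends only on $k_{j+1},\dots,k_n$. For odd $m$, $f$ does not depend on $k_0$. The matrix entries of $[k_i,a]$ and $[\Theta_j,a]$ give
\[
\abs{\beta_if(k)}\leq1,\qquad\bigl|(1+\sigma_j(k+\beta))f(k)-(1+\sigma_j(k))f^j(k)\bigr|\leq1 ,
\]
and hence
\begin{equation}\label{modulus}
\abs{f(k)-f^j(k)}\leq\frac{d+1}{1+\sigma_j(k)} .
\end{equation}
If $\beta\neq0$ then $\abs f\leq1$. If $\beta=0$, we subtract the constant $f^n$ from $a$, and then $\abs f\leq d+1$.

Given $R$, divide the indices $k$ into finitely many classes, ignoring $k_0$ when $m$ is odd. Those with $k_1,\dots,k_n<R$ are singletons. The others are classified by the largest $j$ with $k_j\geq R$, together with $k_{j+1},\dots,k_n$. By \eqref{modulus}, $f$ varies by at most $2(d+1)/R$ on each class. The partition does not depend on $a$, so the functions $f$ form a totally bounded set.
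\end{proof}

\subsection{Prescribing the Spectrum}
Suppose that $D$ satisfies \eqref{density}. By joining several windows we can enlarge $C$ so that $N_D[\lambda,\lambda+C]\geq K\abs\lambda^{d-1}$ for large $\abs\lambda$. If $h>C$ is large enough, the intervals $[hr,hr+C]$, $r\in\Z\smallsetminus\{0\}$, are disjoint, and each contains at least $K\abs r^{d-1}$ eigenvalues of $D$.

We can therefore map an orthonormal basis of each $\ker(D^\circ-r)$ to orthonormal eigenvectors of $D$ with eigenvalues in $[hr,hr+C]$. For even $m$ we do this for $r>0$ only, and extend so as to intertwine the gradings. We obtain an isometry $W:\Hi^\circ\to\Hi$ whose range reduces $D$, and
\[
W^*DW=hD^\circ+E,\qquad\norm E\leq C,
\]
where $E$ preserves each eigenspace of $D^\circ$. Define
\[
\pi(a)=W\pi^\circ(a)W^*+\varepsilon(a)(1-WW^*).
\]
This gives a polynomial triple with faithful representation. The second summand factors through a point, so the degree is $g$. All commutators vanish on that summand.

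Let $Z$ be $W^*DW$ or its modulus. On $\ker(D^\circ-r)$ it is within $C$ of $hr$ or of $h\abs r$, respectively. So $\norm{[Z,T^{(p)}]}\leq(h\abs p+2C)\norm{T^{(p)}}$, and $[Z,\cdot\,]$ preserves smooth operators. By (ii), the triple is regular.

By (iii), there is a constant $C'$, independent of $h$, with $\norm a_{B/\co1}\leq C'\norm{[D^\circ,a]}$. We have $\Lip(D)=\Lip(D^\circ)$ and
\[
\norm{[D,a]}\geq h\norm{[D^\circ,a]}-2C\norm a_{B/\co1}\geq(h-2CC')\norm{[D^\circ,a]} .
\]
For $h>2CC'$ the triple is therefore metric. Thus (b) implies (c), and Theorem~\ref{th:spectra} is proved.

\section{Sharp Eigenvalue Bounds}
Upper bounds of Vafa--Witten type were obtained for spectral triples with Poincar\'e duality by Moscovici \cite{Mos}; see also \cite{PW}. On quantum spheres the degree alone gives such bounds, with the best constants. For $L_0,\dots,L_n>0$, consider the operator
\[
\Lambda_L=\sum_{i\in I}L_i\abs{k_i}\qquad\text{on }\ell^2(\Gamma).
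\]
Write $\lambda_1(T)\leq\lambda_2(T)\leq\cdots$ for the eigenvalues of a positive operator $T$.

\begin{theorem}\label{th:sharp}
There is a constant $\kappa$, depending only on $q$, with the following property. Every polynomial spectral triple of degree $g\neq0$ with
\begin{equation}\label{constraint}
\norm{[D,z]}\leq L_0,\qquad\norm{[D,y_j]}\leq L_j\quad(1\leq j\leq n)
\end{equation}
satisfies, for all $i\geq1$,
\begin{equation}\label{sharp}
\lambda_{\abs gi}(\abs D)\leq\lambda_i(\Lambda_L)+\tfrac12L_0+\kappa(L_1+\dots+L_n).
\end{equation}
Conversely, for every $g\neq0$ and every choice of the $L_j$, there are a constant $K$ and such a triple with $\lambda_{\abs gi}(\abs D)\geq\lambda_i(\Lambda_L)-K$ for all $i$.
\end{theorem}

Counting lattice points gives $N_{\Lambda_L}[0,\lambda]\sim2\lambda^d/(d!\prod_{i\in I}L_i)$. So the theorem contains \eqref{weyl}, together with the case of equality.

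\subsection{One Step of the Tower}
We now use the tower \eqref{standard}. In \eqref{step} each iteration costs $M$, and we must reduce this to exactly $L_j$. The point is that the diagonal and the off-diagonal part of the perturbation are two components of the single commutator $[D,y_j]$, so that they cannot both be large.

\begin{proposition}\label{pr:step}
Under \eqref{constraint}, for $1\leq j\leq n$ and all $a,b$,
\[
N_{T_j}[a,b]\geq\sum_{i\geq0}N_{T_{j-1}}\bigl[a+(i+\kappa)L_j,\ b-(i+\kappa)L_j\bigr],
\]
where $\kappa$ depends only on $q$.
\end{proposition}
\begin{proof}
The value of $\kappa$ may grow from line to line. We work on $P_j\Hi$, and write
\[
T=T_j,\quad T'=T_{j-1},\quad S=S_j,\quad P=P_{j-1},\quad Y=y_jP_j,\quad L=L_j,\quad u=t^2 .
\]
As $y_j$ commutes with $P_j$, the commutator $C=[T,Y]$ has norm at most $L$. The element $s=1-YY^*$ of $P_jBP_j$ acts in $\psi$ as $u^{k_j}$. Consequently
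\begin{equation}\label{sS}
Y=S(1-us)^{1/2},\quad sS=uSs,\quad sP=P,\quad\sum_{i=1}^RS^isS^{*i}\leq\frac1{1-u}
\end{equation}
for every $R$. Also $\norm{[T,s]}\leq2L$.

We first conjugate $Y$ into $S$. The function
\[
\varphi(x)=\prod_{i\geq1}(1-u^ix)^{-1/2}
\]
is holomorphic and has no zeros for $\abs x<1/u$. Put $G=\varphi(s)$. Then $1\leq G^2\leq1+\kappa s$, and power series show that $\norm{[T,G^{\pm1}]}\leq\kappa L$. By \eqref{sS},
\[
GS=S\varphi(us)=YG,\qquad GP=\varphi(1)P .
\]
The symmetric operator $\widetilde T=\frac12(G^{-1}TG+GTG^{-1})$ satisfies $\norm{\widetilde T-T}\leq\kappa L$ and $P\widetilde TP=T'$.

Let $\xi$ and $\eta=P\eta$ be in the domain of $T$, and put $\alpha=CG\xi$. Since $[G^{-1}TG,S]=G^{-1}CG$, we have
\[
\ip{\widetilde TS\xi}{S\xi}-\ip{\widetilde T\xi}\xi=\operatorname{Re}\ip\alpha{G^{-1}S\xi}.
\]
The vector $G^{-1}S\xi$ is killed by $P$ and has norm at most $\norm\xi$. Therefore
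\begin{equation}\label{diag}
\begin{split}
\bigl|\ip{\widetilde TS\xi}{S\xi}-\ip{\widetilde T\xi}\xi\bigr|
&\leq\frac{\norm\alpha^2-\norm{P\alpha}^2}{2L}+\frac L2\norm\xi^2\\
&\leq L\norm\xi^2+\kappa L\ip{s\xi}\xi-\frac{\norm{P\alpha}^2}{2L}.
\end{split}
\end{equation}
For the off-diagonal part, $PY=0$ gives $PTGS=PCG$. Together with $G^{-1}S=GS\varphi(us)^{-2}$, this gives
\[
2P\widetilde TS\xi=\bigl(\varphi(1)^{-1}+\varphi(1)\bigr)P\alpha+\varphi(1)PCG\bigl(\varphi(us)^{-2}-1\bigr)\xi .
\]
As $\varphi(0)=1$, the last term has norm at most $\kappa L\norm{s\xi}$. Since $s^2\leq s$, we obtain
\begin{equation}\label{offdiag}
2\abs{\ip{\widetilde TS\xi}\eta}\leq\frac{\norm{P\alpha}^2}{2L}+\kappa L\bigl(\ip{s\xi}\xi+\norm\eta^2\bigr).
\end{equation}
The terms in $P\alpha$ cancel when we add \eqref{diag} and \eqref{offdiag}. So for $\zeta=S\xi+\eta$,
\begin{equation}\label{form}
\bigl|\ip{\widetilde T\zeta}\zeta-\ip{\widetilde T\xi}\xi-\ip{T'\eta}\eta\bigr|\leq L\norm\xi^2+\kappa L\bigl(\ip{s\xi}\xi+\norm\eta^2\bigr).
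\end{equation}

Now iterate. Put $\zeta_i=S^{*i}\zeta$ and $\eta_i=P\zeta_i$, so that $\zeta_i=S\zeta_{i+1}+\eta_i$. For $R\geq1$, the map $\zeta\mapsto(\zeta_R,\eta_0,\dots,\eta_{R-1})$ is unitary and respects the domains. Sum \eqref{form} over $0\leq i<R$. By \eqref{sS}, the terms containing $\kappa$ add up to at most $\kappa L\norm\zeta^2$, with $\kappa$ independent of $R$. Replacing $\widetilde T$ by $T$ at the two ends costs the same amount. We arrive at
\begin{multline*}
\Bigl|\ip{T\zeta}\zeta-\ip{T\zeta_R}{\zeta_R}-\sum_{i<R}\ip{T'\eta_i}{\eta_i}\Bigr|
\leq L\sum_{i=1}^R\norm{\zeta_i}^2+\kappa L\norm\zeta^2\\
=(R+\kappa)L\norm{\zeta_R}^2+\sum_{i<R}(i+\kappa)L\norm{\eta_i}^2 .
\end{multline*}
Whenever $b-a\geq2(R+\kappa)L$, Lemma~\ref{le:count} therefore gives
\[
N_T[a,b]\geq\sum_{i<R}N_{T'}[a+(i+\kappa)L,\ b-(i+\kappa)L].
\]
Take the largest such $R$, or $R=0$ if there is none, and then replace $\kappa$ by $\kappa+1$. All the intervals with $i\geq R$ become empty, and the proposition follows.
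\end{proof}

\subsection{The Comparison and Its Extremals}
Let $c=\frac12L_0+\kappa(L_1+\dots+L_n)$. Applying Proposition~\ref{pr:step} for $j=n,\dots,1$ gives
\[
N_D[-\lambda-c,\lambda+c]\geq\sum_{k_1,\dots,k_n\geq0}N_{T_0}\bigl[-w_k-\tfrac12L_0,\ w_k+\tfrac12L_0\bigr],
\]
where $w_k=\lambda-\sum_{j=1}^nL_jk_j$. The commutator $[T_0,S_0]=P_0[D,z]P_0$ has norm at most $L_0$, so Lemma~\ref{le:bottom} applies. When $w_k\geq0$, the summand is at least $2\abs g$ for even $m$, and at least $\abs g(2\lfloor w_k/L_0\rfloor+1)$ for odd $m$. In both cases this is $\abs g$ times the number of $k_0$ with $\Lambda_L(k)\leq\lambda$. Thus
\[
N_D[-\lambda-c,\lambda+c]\geq\abs g\,N_{\Lambda_L}[0,\lambda]\qquad(\lambda\geq0),
\]
which is \eqref{sharp}.

For the converse, take $D=F_0\max(\Lambda_L-K,0)$ on $\ell^2(\Gamma)$, with the representation $\psi$. The commutator $[D,y_j]$ is $F_0$ times a weighted shift with weights of modulus at most $L_j$. The entries of $[D,z]$ which preserve the sign of $F_0$ have modulus at most $L_0$. Those which change it have modulus at most
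\[
2\abs t^{\sigma_1}\max\bigl(L_0+L_1k_1+\dots+L_nk_n-K,\ 0\bigr),
\]
and this is at most $L_0$ for all $k$ once $K$ is large. In the evident eigenbasis of $D$, $[D,z]$ has at most one nonzero entry in each row and column. So \eqref{constraint} holds. The bounded transform of $D$ is a compact perturbation of $F_0$, so its class is $\mu$, and $\lambda_i(\abs D)\geq\lambda_i(\Lambda_L)-K$. Taking $\abs g$ copies of this triple or of its opposite completes the proof of Theorem~\ref{th:sharp}.

\section{Final remarks}
Condition \eqref{density} is easy to test. An operator with unbounded gaps in its spectrum never occurs in nonzero degree, however large its multiplicities. The Dirac operator of the round sphere $S^p$ has eigenvalues $\pm(i+p/2)$, $i\in\N$, with multiplicities of order $i^{p-1}$. Taking $p$ even when $m$ is even, it therefore occurs on $S^m_q$ exactly when $p\geq d$. The case $p=m$ gives a regular, metric representative of $\mu$ with the classical spectrum, on every quantum Euclidean sphere. We do not claim any quantum group symmetry for it.

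The bounded and unbounded problems depend on the algebra in different ways. Theorem~\ref{th:ideal} is a statement about $A$: the operator $F_0$ has finite rank commutators with the elements \eqref{standard}, which also generate $B$. The necessity of \eqref{density} uses only the C$^*$-algebra, and no change of dense subalgebra can avoid it.

We have not determined the best additive constant in \eqref{sharp}. It would also be interesting to describe all the triples for which \eqref{weyl} is an equality.

\end{document}
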